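\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{Step}{Step}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{eg}[equation]{Example}
\newtheorem{rems}[equation]{Remarks}
\newtheorem*{notation}{Notation}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\HP}{HP}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\con}{con}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Isomorphisms of Cayley graphs on groups with unique roots}
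\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cayley graph, Hirsch--Plotkin radical, polycyclic group, affine map, totally disconnected group}

\begin{document}

\begin{abstract}
Morris, Morris and Verret proved that isomorphisms between Cayley graphs on torsion-free nilpotent groups are affine. We extend this to all finitely generated groups with unique roots: every isomorphism of Cayley graphs conjugates the largest locally nilpotent normal subgroup of one group onto that of the other. We deduce that all isomorphisms are affine for free solvable groups, and for solvable groups of rational matrices whose eigenvalues lie in a common torsion-free group. In particular, the theorem for nilpotent groups holds for a finite-index subgroup of every polycyclic group. We also prove that polycyclic groups are graphically discrete, and that the finite torsion subgroups allowed by Morris, Morris and Verret can be replaced by arbitrary virtually solvable torsion groups.
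\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

How much of a group can be recovered from a Cayley graph whose edge labels have been erased? D.\,W.\,Morris, J.\,Morris and G.\,Verret showed that nothing is lost among torsion-free nilpotent groups. We show that their theorem is a special case of a result about the nilpotent normal subgroups of a much larger class of groups.

Throughout, $\Cay(G;S)$ has an edge from $g$ to~$gs$ for $g\in G$ and $s\in S$, where $S$ is a \emph{finite, symmetric generating set} of~$G$.

\begin{defn}
A bijection $\varphi\colon G_1\to G_2$ between groups is \emph{affine} if $x\mapsto\varphi(e)^{-1}\varphi(x)$ is a group isomorphism.
\end{defn}

\begin{thm}[Morris--Morris--Verret \cite{MMV}]\label{MMV}
If $G_1$ and $G_2$ are torsion-free and nilpotent, then all isomorphisms $\Cay(G_1;S_1)\to\Cay(G_2;S_2)$ are affine.
\end{thm}

\begin{defn}
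Let $G$ be a group.
\begin{itemize}
\item $G$ has \emph{unique roots} if $x^k=y^k$ with $k\ge1$ implies $x=y$. Torsion-free locally nilpotent groups and bi-orderable groups have this property. So does a finite-index subgroup of every finitely generated linear group in characteristic zero.
\item The \emph{Hirsch--Plotkin radical} $\HP(G)$ is the largest locally nilpotent normal subgroup of~$G$. (It always exists \cite[\S12.1]{Robinson}.)
\end{itemize}
\end{defn}

Our main theorem has no hypothesis of solvability, growth or rank, and the radical need not be finitely generated.

\begin{thm}\label{Main}
Assume
\begin{itemize}
\item $G_1$ and $G_2$ have unique roots, and
\item $\varphi\colon\Cay(G_1;S_1)\to\Cay(G_2;S_2)$ is an isomorphism.
\end{itemize}
Then there is a group isomorphism $\alpha\colon\HP(G_1)\to\HP(G_2)$, such that
\[ \varphi(ng)=\alpha(n)\,\varphi(g)\quad\text{for all $n\in\HP(G_1)$ and $g\in G_1$.} \]
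\end{thm}

\begin{cor}
If $G$ has unique roots, then the left translations by elements of $\HP(G)$ form a normal subgroup of the automorphism group of every Cayley graph on~$G$.
\end{cor}

Unique roots cannot be weakened to the absence of torsion, and the radical cannot be enlarged:

\begin{eg}\label{Sharp}\
\begin{enumerate}
\item The square grid is a Cayley graph on both $\ZZ^2$ and the Klein bottle group \cite{MMV}. The latter is torsion-free, but its radical has index~$2$.
\item\label{Sharp-wr} The bi-orderable group $\ZZ\wr\ZZ$ has radical $\bigoplus_\ZZ\ZZ$. Negating one coordinate of $\bigoplus_\ZZ\ZZ$ is an automorphism of the standard Cayley graph. It conjugates no element outside the radical to a translation.
\end{enumerate}
\end{eg}

For many solvable groups, Theorem~\ref{Main} leads to the full conclusion of Theorem~\ref{MMV}.

\begin{thm}\label{Rational}
Assume
\begin{itemize}
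\item $G_1$ and $G_2$ are solvable subgroups of $\GL(n,\QQ)$, and
\item the eigenvalues of all elements of $G_1\cup G_2$ lie in a torsion-free subgroup $\Lambda$ of~$\CC^\times$.
\end{itemize}
Then all isomorphisms $\Cay(G_1;S_1)\to\Cay(G_2;S_2)$ are affine.
\end{thm}

Theorem~\ref{MMV} is the case $\Lambda=\{1\}$. The case $\Lambda=\RR^{>0}$ includes the Baumslag--Solitar groups $BS(1,k)$ with $k\ge1$. The eigenvalue hypothesis also holds when the matrices are $p$-integral and congruent to~$I$ modulo an odd prime~$p$, because no root of unity other than~$1$ is congruent to $1$ modulo~$p$. Every virtually polycyclic group embeds in some $\GL(n,\ZZ)$ \cite[\S3.3]{LR}, so we obtain:

\begin{cor}\label{Virtual}
Let $G$ be virtually polycyclic or, more generally, a finitely generated, virtually solvable subgroup of $\GL(n,\QQ)$. Then $G$ has a finite-index subgroup~$H$, such that all isomorphisms between Cayley graphs on finitely generated subgroups of~$H$ are affine.
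\end{cor}

It is essential that the same $\Lambda$ serves for both groups:

\begin{eg}
Let $M\in\SL(2,\ZZ)$ have trace $t>2$, and view $G_\pm=\ZZ^2\rtimes\gen{\pm M}$ as groups of affine $3\times3$ matrices. The eigenvalues of either group generate an infinite cyclic group. Both groups act sharply transitively on the cosets of $\{\pm I\}$ in $\ZZ^2\rtimes\gen{M,-I}$, so they share a Cayley graph. They are not isomorphic, since the torsion subgroups of their abelianizations have orders $t\mp2$.
\end{eg}

Nor can $\QQ$ be replaced with~$\RR$, because $\ZZ\wr\ZZ$ is a group of triangular real matrices with positive eigenvalues. Nevertheless, Theorem~\ref{Main} also gives affine maps for some groups of infinite rank:

\begin{thm}\label{FreeSolv}
If $G_1$ and $G_2$ are free solvable groups, of any finite ranks and derived lengths, then all isomorphisms $\Cay(G_1;S_1)\to\Cay(G_2;S_2)$ are affine.
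\end{thm}

Without any condition on eigenvalues, we can still show that there are few automorphisms.

\begin{defn}[\cite{MSSW}]
A finitely generated group is \emph{graphically discrete} if $\Aut X$ has a compact, open, normal subgroup whenever the group acts on a connected, locally finite graph~$X$ with finite stabilizers and finitely many orbits.
\end{defn}

\begin{thm}\label{Discrete}
Assume that some finite-index subgroup of the finitely generated group~$G$
\begin{itemize}
\item is torsion-free, and
\item has a nilpotent normal subgroup of finite Hirsch rank that contains its own centralizer.
\end{itemize}
Then $G$ is graphically discrete. If $G$ is itself torsion-free, then it has finite index in the automorphism group of each of its Cayley graphs.
\end{thm}

This applies to every group in Corollary~\ref{Virtual}, and to $\ZZ^n\rtimes\Gamma$ for every finitely generated subgroup $\Gamma$ of $\GL(n,\ZZ)$.

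Theorem~\ref{MMV} is extended in \cite[\S4]{MMV} to groups that are torsion-free and nilpotent modulo a \emph{finite} normal subgroup. We can allow an arbitrary torsion-free quotient, or an infinite kernel:

\begin{thm}\label{Torsion}
For $i=1,2$, let $T_i$ be a normal subgroup of~$G_i$, such that $G_i/T_i$ is torsion-free, and either
\begin{enumerate}
\item[(a)] $T_i$ is finite, or
\item[(b)] $T_i$ is a virtually solvable torsion group, and $G_i/T_i$ is nilpotent.
\end{enumerate}
Then every isomorphism $\Cay(G_1;S_1)\to\Cay(G_2;S_2)$ maps cosets of~$T_1$ onto cosets of~$T_2$, so it induces an isomorphism between Cayley graphs on $G_1/T_1$ and $G_2/T_2$. In particular, the induced map is affine if both quotients are nilpotent.
\end{thm}

\begin{rems}\
\begin{enumerate}
\item The abelian cases of the results of \cite{MMV} are due to Ryabchenko \cite{Ryab} and L\"oh \cite{Loh}. M\"oller and Seifter \cite{MS} proved that a torsion-free nilpotent group is normal in the automorphism group of each of its Cayley graphs.
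\item Leemann and de la Salle \cite{LdlS} showed that a finitely generated group that is not virtually abelian has \emph{some} Cayley graph whose only automorphisms are translations. Our results concern \emph{every} Cayley graph.
\item Graphical discreteness was known for virtually nilpotent groups (Trofimov \cite{TrofPoly}), and for lattices in Sol and certain related groups (Dymarz \cite{Dymarz}). See \cite{MSSW} for other examples.
\item For lamplighter groups over $\ZZ$ and over one-ended, finitely presented groups, coarse counterparts of Theorem~\ref{Torsion} are known for all quasi-isometries \cite{EFW,GT}. Theorem~\ref{Torsion} needs no wreath product structure.
\item We do not characterize the groups for which all isomorphisms are affine. We also do not know whether Theorem~\ref{Torsion} holds for all locally finite~$T_i$, even if $G_i/T_i\cong\ZZ$.
\end{enumerate}
\end{rems}

The key step is in Section~\ref{TFSect}, where recurrence is combined with Willis's theory of totally disconnected groups. Theorem~\ref{Main} is proved in Section~\ref{RootsSect}, by a reduction to Theorem~\ref{MMV}. Theorems~\ref{Rational}, \ref{FreeSolv} and~\ref{Discrete} are proved in Section~\ref{SolvSect}, and Theorem~\ref{Torsion} in Section~\ref{TorsionSect}.

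\section{Preliminaries}

\begin{notation}
$X$ is a connected, locally finite graph, $o$ is a vertex, $A=\Aut X$, and $U$ is the stabilizer of~$o$. From now on, $G$ is a subgroup of~$A$ that acts freely on the vertices, with finitely many orbits.
\end{notation}

We use the following standard facts (see \cite{MollerSurvey} for background).
\begin{itemize}
\item With the topology of pointwise convergence, $A$ is locally compact and second countable. The pointwise stabilizers of nonempty finite sets are compact, open subgroups, and form a base at~$e$. A subset $\Sigma$ has compact closure if and only if $\Sigma o$ is finite.
\item $G$ is discrete and cocompact. Hence $A$ is unimodular, and $G\backslash A$ has a finite, $A$-invariant measure of full support. If $B$ is an open subgroup of~$A$, then $B\cap G$ is cocompact in~$B$, and is finitely generated if $B$ is compactly generated.
\item Suppose $G$ is transitive, so $A=GU=UG$. If $M\trianglelefteq G$ and $U$ preserves~$Mo$, then $A$ permutes the $M$-orbits. So $A$ acts on the quotient graph $X/M$, which is a Cayley graph on $G/M$.
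\item An isomorphism $\varphi$ of Cayley graphs identifies $G_1$ and~$G_2$ with two sharply transitive subgroups $G$ and~$G'$ of one group~$A$. It is affine if and only if $G=G'$. The conclusion of Theorem~\ref{Main} says that $\HP(G)=\HP(G')$.
\end{itemize}

\begin{defn}
A subgroup of~$A$ is \emph{locally elliptic} if each of its finitely generated subgroups has finite orbits.
\end{defn}

\begin{lem}\label{Elliptic}
Let $C\le A$ be locally elliptic.
\begin{enumerate}
\item If $h\in G$ normalizes~$C$, and $hv\in Cv$ for some vertex~$v$, then $h$ has finite order.
\item If $G$ is torsion-free and transitive, and normalizes~$C$, then $C$ is trivial.
\end{enumerate}
\end{lem}

\begin{proof}
Let $r=\dist(v,hv)$. Choose a finite set $F\subseteq C$, such that $Fv$ contains every vertex of~$Cv$ within distance~$r$ of~$v$. Then every vertex of~$Cv$ within distance~$r$ of $\gen Fv$ belongs to $\gen Fv$. The vertices $h^nv$ lie in~$Cv$, and consecutive ones are at distance~$r$, so they all lie in the finite set $\gen Fv$. This proves~(1), and (2) follows.
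\end{proof}

The next lemma is a weak form of the theorem of Shalom and Willis \cite{SW} that finitely generated nilpotent groups are flat.

\begin{lem}\label{Flat}
Let $H\le A$ be finitely generated and nilpotent.
\begin{enumerate}
\item If $\sup_{n\ge0}|Uh^no|<\infty$ for each $h\in H$, then $H$ normalizes a compact, open subgroup of~$A$.
\item In any case, $[H,H]$ normalizes a compact, open subgroup of~$A$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\omega(a)=|Uao|=|U:U\cap aUa^{-1}|$, so $\omega(ab)\le\omega(a)\,\omega(b)$.

(1) Since $H$ is a product of finitely many cyclic subgroups, $\omega$ is bounded on~$H$. By the theorem of Schlichting and Bergman--Lenstra \cite{Schl,BL}, this implies that $H$ normalizes a subgroup commensurable with~$U$. The closure of that subgroup is compact and open.

(2) For $c\in[H,H]$, the word length of $c^n$ in~$H$ is sublinear in~$n$ (see \cite[\S2]{MMV}), so $\omega(c^n)^{1/n}\to1$. By \cite[Thm.~7.7]{Moller}, this limit is the minimum of $|V:V\cap cVc^{-1}|$ over all compact, open subgroups~$V$. So $V\subseteq cVc^{-1}$ for some~$V$, and unimodularity gives equality. Then $\omega(c^n)\le|U:U\cap V|\cdot|Vo|$. Now apply (1) to $[H,H]$.
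\end{proof}

\begin{defn}
The \emph{contraction group} of $m\in A$ is $\con(m)=\{\,c\in A\mid m^ncm^{-n}\to e\text{ as }n\to\infty\,\}$.
\end{defn}

If $V$ is a compact, open subgroup, then each element of $\con(m)$ lies in $m^{-n}Vm^n$ for all large~$n$. So $\con(m)$ is locally elliptic, and is contained in~$V$ if $m$ normalizes~$V$.

Part~(1) of the following lemma is the first step of Willis's tidying procedure \cite{Willis}. For an earlier use of tidy subgroups in the presence of a lattice, see \cite{WillisLat}.

\begin{lem}\label{Tidy}
Let $m\in A$, and let $E$ be a nonempty, finite set of vertices. For $I\subseteq\ZZ$, let $A_I$ be the pointwise stabilizer of $\bigcup_{i\in I}m^iE$. If $w$ is large, then the groups
\[ K=A_{[-w,0]},\qquad K_-=A_{(-\infty,0]},\qquad K_+=A_{[-w,\infty)} \]
have the following properties.
\begin{enumerate}
\item $Km^iK=K_-m^iK_+$ and $Km^iKm^jK=Km^{i+j}K$, for all $i,j\ge0$.
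\item $K_-\subseteq\con(m)\,A_\ZZ$.
\item $x\gen{K,m}=\bigcup_{n\ge1}xKm^nK$, for every $x\in G\backslash A$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The set of restrictions to $mE$ of elements of $A_{[-n,0]}$ is finite and decreases with~$n$. So it is constant for $n\ge w$, and by compactness it is then the set of restrictions of elements of~$K_-$. Conjugating by $m^j$, we see that $A_{[-w,j]}\subseteq A_{(-\infty,j]}\,A_{[-w,j+1]}$ for $j\ge0$. Hence $K\subseteq K_-A_{[-w,j]}$ for all $j\ge 0$, and compactness gives $K=K_-K_+$. Both formulas now follow from $mK_-m^{-1}\subseteq K_-$ and $m^{-1}K_+m\subseteq K_+$.

(2) If $a\in K_-$, then $m^nam^{-n}\in A_{(-\infty,n]}$, so this sequence tends to~$e$ modulo~$A_\ZZ$. Baumgartner and Willis \cite[Thm.~3.8]{BW} proved that if $m$ normalizes a closed subgroup~$L$, and $m^nam^{-n}\to e$ modulo~$L$, then $a\in\con(m)L$.

(3) The right-hand side~$Y$ is a union of $K$-orbits, so it is open and closed. By~(1), we have $Ym\subseteq Y$. The open set $Y\smallsetminus Ym$ has measure zero, so it is empty. Thus $Y$ is invariant under $\gen{K,m}$.
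\end{proof}

We also need a version of Dietzmann's classical rewriting argument.

\begin{lem}\label{Dietzmann}
Assume
\begin{itemize}
\item $\Sigma\subseteq A$ is symmetric and invariant under conjugation,
\item $\Sigma\subseteq\sigma_1K_1\cup\dots\cup\sigma_rK_r$, where $K_i\le U$ is normalized by~$\sigma_i$, and
\item $z_i\in\sigma_i^nK_i$ for each~$i$, where $n\ge1$.
\end{itemize}
Then $\gen\Sigma o\subseteq\gen{z_1,\dots,z_r}E$ for some finite set~$E$ of vertices.
\end{lem}

\begin{proof}
Let $a$ be a product of $l\ge rn$ elements of~$\Sigma$. Some $n$ of the factors lie in the same $\sigma_iK_i$. Move them to the right end, conjugating the others as necessary. Their product is in $z_iK_i$. Moving $z_i$ to the left end gives $ao=z_ia'o$, where $a'$ is a product of $l-n$ elements of~$\Sigma$. So we may take $E=\bigcup_{j<rn}\Sigma^jo$.
\end{proof}

The following facts are well known.

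\begin{lem}\label{Roots}
Suppose the group $H$ has unique roots.
\begin{enumerate}
\item Every element with finitely many conjugates is central.
\item $H/Z(H)$ has unique roots. Hence, so does the quotient by each term $Z_j(H)$ of the upper central series.
\item If $\gen{x_1^k,\dots,x_r^k}\le H$ is nilpotent for some $k\ge1$, then so is $\gen{x_1,\dots,x_r}$.
\item $H/\HP(H)$ is torsion-free.
\end{enumerate}
\end{lem}

\begin{proof}
If $y$ commutes with $x^k$, then $(yxy^{-1})^k=x^k$, so $y$ commutes with~$x$. This gives~(1). If $x^k\in y^kZ(H)$, then $x$ and~$y$ commute, so $(xy^{-1})^k$ is central, and so is $xy^{-1}$. This gives~(2). In~(3), the centre of the first group is central in the second, so we can use~(2) to induct on the nilpotence class. By~(3), the elements with a positive power in $\HP(H)$ generate a locally nilpotent normal subgroup, which gives~(4).
\end{proof}

Finally, we recall how a homomorphism is induced to a cocycle.

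\begin{defn}\label{Cocycle}
Let $B$ be an open subgroup of~$A$, let $\Gamma=B\cap G$, and let $f$ be a homomorphism from~$\Gamma$ to a finite-dimensional real vector space. Choose a function $F$ on~$Bo$ with $F(\gamma v)=f(\gamma)+F(v)$ for $\gamma\in\Gamma$, and let
\[ \beta_f(a)(\Gamma b)=F(bao)-F(bo)\qquad(a,b\in B). \]
Each $\beta_f(a)$ is a locally constant function on the compact space $\Gamma\backslash B$, which we equip with its invariant probability measure. We have $\beta_f(aa')(x)=\beta_f(a)(x)+\beta_f(a')(xa)$. Also, $\beta_f$ vanishes on $B\cap U$, and $\beta_f(\gamma)(\Gamma)=f(\gamma)$.
\end{defn}

\section{Torsion-free groups}\label{TFSect}

This section proves the following result, which does not require unique roots.

\begin{prop}\label{Tame}
Assume
\begin{itemize}
\item $G$ is torsion-free,
\item $N$ is a locally nilpotent, normal subgroup of~$G$, and
\item $H$ is a finitely generated subgroup of~$N$.
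\end{itemize}
Then $H$ normalizes a compact, open subgroup of~$A$. If $G$ is transitive, then this subgroup can be chosen inside any given neighbourhood of~$e$.
\end{prop}

\begin{Step}\label{NoBend}
Let $m\in N$, $c\in\con(m)$ and $g\in G$. If $cm^no=gm^no$ for all large~$n$, then $g=e$.
\end{Step}

\begin{proof}
Let $m'=gmg^{-1}$. The group $L=\gen{m,m'}$ is nilpotent, so Lemma~\ref{Flat}(2) provides a compact, open subgroup~$V$ that is normalized by $[L,L]$. Then $L$ permutes the $L$-conjugates of~$V$ through an abelian quotient. Hence, for $b\in\con(m)$, $x\in L$ and all large~$n$, we have
\[ b\in m^{-n}(x^{-1}Vx)m^n=x^{-1}(m^{-n}Vm^n)x. \]
Thus any finitely many $L$-conjugates of elements of $\con(m)$ lie in a common compact group $m^{-n}Vm^n$. So the group~$C$ generated by all these conjugates is locally elliptic.

Let $h_n=(m')^{-n}m^n\in L$. For large~$n$,
\[ go=(m')^{-n}gm^no=(m')^{-n}cm^no\in Ch_no. \]
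Therefore $h_{n+1}h_n^{-1}$ moves $h_no$ within its $C$-orbit. Lemma~\ref{Elliptic}(1) implies $h_{n+1}=h_n$, which means $m'=m$. So $g$ normalizes $\con(m)$. Since $gm^no\in\con(m)\,m^no$, the same lemma now gives $g=e$.
\end{proof}

\begin{Step}\label{Uniscalar}
$H$ normalizes a compact, open subgroup of~$A$.
\end{Step}

\begin{proof}
Let $m\in N$, and apply Lemma~\ref{Tidy} with $E=\{o\}$. Let $a\in K_-$ and $n\ge0$. By parts (3) and~(1) of that lemma, with $x=Gam^n$, there is an element of~$G$ of the form
\[ g=am^n\,k_-m^jk_+,\qquad k_\pm\in K_\pm,\quad j\ge1. \]
Since $K$ has only finitely many orbits on $G\backslash A$, we may take $j\le j_0$, where $j_0$ is independent of $a$ and~$n$.

The element $b=am^nk_-m^{-n}$ belongs to~$K_-$, and $bm^{n+j+i}o=gm^io$ for all $i\ge0$. By Lemma~\ref{Tidy}(2), some element of $\con(m)$ agrees with~$b$ on $\gen mo$. So Step~\ref{NoBend}, applied to $gm^{-n-j}$, shows that $g=m^{n+j}$. Therefore $am^no=m^n\cdot m^jk_+^{-1}m^{-j}o$. We conclude that
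\[ Km^no=K_-m^no\subseteq m^n\bigcup_{j=1}^{j_0}m^jKm^{-j}o. \]
Since $K$ has finite index in~$U$, this bounds $|Um^no|$ independently of~$n$. Lemma~\ref{Flat}(1) applies.
\end{proof}

\begin{Step}
Completion of the proof of Proposition~\ref{Tame}.
\end{Step}

\begin{proof}
Assume $G$ is transitive. By Step~\ref{Uniscalar}, the contraction groups of any finitely many elements of~$N$ lie in a common compact subgroup. So $\gen{\,\con(m)\mid m\in N\,}$ is locally elliptic. It is normalized by~$G$, so it is trivial by Lemma~\ref{Elliptic}(2).

Now apply Lemma~\ref{Tidy} to any $m\in N$ and any~$E$. We have $K_-=A_\ZZ$, so $K=K_+$. Thus $m^{-1}Km\subseteq K$, with equality by unimodularity. Hence $K$ fixes $\gen mE$ pointwise, so the pointwise stabilizer of $\gen mE$ is open.

It follows that if the pointwise stabilizer of a set $Y$ is open, then so is that of $\gen mY$. (If the former contains the pointwise stabilizer of~$E$, then the latter contains that of $\gen mE$.) Since $H$ is a product of finitely many cyclic groups, the pointwise stabilizer of $HE$ is open. It is compact, is normalized by~$H$, and is small when $E$ is large.
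\end{proof}

\section{Groups with unique roots}\label{RootsSect}

In this section, $G$ is sharply transitive and has unique roots, and $N=\HP(G)$.

\begin{defn}\label{Parallel}
Elements $a,b\in A$ are \emph{parallel}, written $a\sim b$, if $\sup_{j\in\ZZ}\dist(a^jo,b^jo)<\infty$.
\end{defn}

This equivalence relation does not depend on~$o$, and is preserved by conjugation and by taking powers. We will repeatedly use two observations.
\begin{itemize}
\item If $a$ normalizes a compact subgroup~$K$, then every element of $aK$ is parallel to~$a$. In particular, $kak^{-1}\sim a$ for $k\in K$.
\item Parallel elements $g,h$ of~$G$ are equal (as in \cite[\S2]{MMV}). Indeed, $g^{-j}h^j$ takes only finitely many values, so $g^k=h^k$ for some $k\ge1$.
\end{itemize}

\begin{lem}\label{Shadow}
If $H\le A$ normalizes a compact, open subgroup~$K$, then there exist a finite-index subgroup $H_0$ of~$H$ and a homomorphism $\theta\colon H_0\to G$, with $\theta(h)\in hK$ for all $h\in H_0$.
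\end{lem}

\begin{proof}
The group $G\cap HK$ is cocompact in~$HK$, and meets~$K$ trivially. So it projects isomorphically onto a finite-index subgroup of $HK/K$. Compose $H\to HK/K$ with the inverse of this projection.
\end{proof}

We first treat the upper central series. The argument is in the spirit of Trofimov's work on bounded automorphisms \cite{TrofBdd}.

\begin{lem}\label{Centre}
$U$ preserves $Z_c(G)\,o$, for every $c\ge1$.
\end{lem}

\begin{proof}
It suffices to treat $c=1$, since we can then pass to $X/Z(G)$ and use Lemma~\ref{Roots}(2).

Let $z\in Z(G)$ and $\Sigma=\{\,uz^{\pm1}u^{-1}\mid u\in U\,\}$. This set is compact, and is invariant under conjugation because $A=UG$. By Proposition~\ref{Tame}, each element of~$\Sigma$ normalizes an open subgroup of~$U$. So we can cover $\Sigma$ by finitely many cosets $\sigma_iK_i$, where $\sigma_i\in\Sigma$ normalizes the open subgroup $K_i\le U$. Lemma~\ref{Shadow} provides $n\ge1$ and $z_i\in G\cap\sigma_i^nK_i$.

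For $g\in G$, we have $gz_ig^{-1}\sim(g\sigma_ig^{-1})^n\sim z_j$ for some~$j$, so $gz_ig^{-1}=z_j$. Hence each $z_i$ is central, by Lemma~\ref{Roots}(1). Lemma~\ref{Dietzmann} now shows that the group $G\cap\gen\Sigma U$ has finite image in $G/Z(G)$. This quotient is torsion-free, so $\gen\Sigma o\subseteq Z(G)\,o$. In particular, $uzo=uzu^{-1}o\in Z(G)\,o$ for all $u\in U$.
\end{proof}

We now prove Theorem~\ref{Main}.
\setcounter{Step}{0}

\begin{Step}\label{IntoN}
If $g\in G$ is parallel to an $A$-conjugate of an element of~$N$, then $g\in N$.
\end{Step}

\begin{proof}
The set of such elements is invariant under conjugation by~$G$. So it suffices to show that $\gen{g_1,\dots,g_r}$ is nilpotent whenever $g_i\in G$ and $g_i\sim\sigma_i\in a_iNa_i^{-1}$, with $a_i\in A$.

First, suppose all the $a_i$ are equal. Then $H=\gen{\sigma_1,\dots,\sigma_r}$ is nilpotent, and normalizes a compact, open subgroup by Proposition~\ref{Tame}. Let $\theta\colon H_0\to G$ be as in Lemma~\ref{Shadow}, and choose $k\ge1$ with $\sigma_i^k\in H_0$ for all~$i$. Since $g_i^k\sim\theta(\sigma_i^k)$, each $g_i^k$ lies in the nilpotent group $\theta(H_0)$. So Lemma~\ref{Roots}(3) applies.

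In general, let
\[ Y_i=\{\,aG\in A/G\mid\text{$g_i$ is parallel to an element of $aNa^{-1}$}\,\}. \]
The group $W=\{\,a\in A\mid ag_ia^{-1}\sim g_i\text{ for all }i\,\}$ preserves every~$Y_i$. It is open, because each $\sigma_i$ normalizes a compact, open subgroup. By Proposition~\ref{Tame}, $\sigma_j$ normalizes a compact, open subgroup $K_j$ of~$W$, so it permutes the finitely many $K_j$-orbits on $A/G$. Using Lemma~\ref{Shadow}, choose $n\ge1$ so that, for every~$j$, the element $\sigma_j^n$ preserves each of these orbits and $\sigma_j^nK_j$ contains an element of~$G$. That element is parallel to $g_j^n$, so it equals~$g_j^n$. Hence $L=\gen{g_1^n,\dots,g_r^n}$ preserves every~$Y_i$.

For $l\in L$, we therefore have $l^{-1}a_iG\in Y_i$. In other words, $lg_il^{-1}$ is parallel to an element of $a_iNa_i^{-1}$. By the special case above, the $L$-conjugates of~$g_i$ generate a locally nilpotent group. So $g_i^n\in\HP(L)$ for every~$i$. Thus $L$ is nilpotent, and Lemma~\ref{Roots}(3) applies again.
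\end{proof}

\begin{Step}\label{LocalNilp}
Let $m\in N\smallsetminus\{e\}$ and $B=\gen{U,m}$. Then $\Gamma=B\cap G$ is nilpotent.
\end{Step}

\begin{proof}
Let $\widehat N$ be the Mal'cev completion of~$N$, that is, the union of the rational completions of its finitely generated subgroups \cite[\S2.1]{LR}. For $a\in A$ and finitely generated $H\le N$, Proposition~\ref{Tame} and Lemma~\ref{Shadow} give a homomorphism $\theta_a$ from a finite-index subgroup of~$H$ to~$G$, with $\theta_a(h)\sim aha^{-1}$. Its image is in~$N$ by Step~\ref{IntoN}, so it extends uniquely to a homomorphism $\widehat H\to\widehat N$.

Since parallel elements of~$G$ are equal, these extensions fit together to an endomorphism $\rho(a)$ of~$\widehat N$. It is characterized by the condition that $(\rho(a)x)^n\sim ax^na^{-1}$ for all sufficiently divisible~$n$. It follows that $\rho$ is an action of~$A$ by automorphisms, which extends the conjugation action of~$G$ on~$N$. By Proposition~\ref{Tame}, the stabilizer of~$m$ is open, so $\rho(U)m$ is finite.

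Let $M\le\widehat N$ be the completion of $\gen{\rho(U)m}$. It is nilpotent, say of class~$c$. The group $U$ acts on~$M$ through a finite quotient, and $m$ acts by an inner automorphism. So $B$ acts on each $Z_{j+1}(M)/Z_j(M)$ through a finite quotient.

We claim that $Z_j(M)\cap\Gamma\subseteq Z_j(\Gamma)$ for all~$j$. If this holds for~$j$, then every element of $Z_{j+1}(M)\cap\Gamma$ has finitely many conjugates in $\Gamma/Z_j(\Gamma)$, so it is central there, by Lemma~\ref{Roots}(1,2). The claim follows by induction. In particular, $m\in Z_c(\Gamma)$.

Let $X_B$ be the graph with vertex set~$Bo$ and edges $\{bo,bmo\}$, for $b\in B$. It is connected and locally finite, $B$ acts on it, and $\Gamma$ is sharply transitive on it. By Lemma~\ref{Centre}, applied to~$X_B$, the set $Z_c(\Gamma)\,o$ is preserved by~$U$. It is also preserved by~$m$, so it is all of~$Bo$. Hence $\Gamma=Z_c(\Gamma)$.
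\end{proof}

\begin{Step}\label{Contained}
If $G'\le A$ is sharply transitive and has unique roots, then $N\subseteq G'$.
\end{Step}

\begin{proof}
Keep the notation of Step~\ref{LocalNilp}. The group $\Gamma'=B\cap G'$ is also sharply transitive on~$X_B$. By Theorem~\ref{MMV}, the automorphisms of~$X_B$ that fix~$o$ are group automorphisms of~$\Gamma$ that preserve a finite generating set. So $\Gamma$ has finite index in $\Aut X_B$. Therefore $\Gamma'$ is virtually nilpotent, and hence nilpotent, by Lemma~\ref{Roots}(3).

Theorem~\ref{MMV} now shows that $\Gamma$ and~$\Gamma'$ induce the same group of permutations of~$X_B$. So some $m'\in G'$ agrees with~$m$ on~$Bo$. Then $m'\sim m$ and $m'o=mo$. At most one element of~$G'$ is parallel to~$m$, so $m'$ does not depend on the choice of the vertex~$o$. Hence $m'$ agrees with~$m$ at every vertex.
\end{proof}

\begin{Step}
Completion of the proof of Theorem~\ref{Main}.
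\end{Step}

\begin{proof}
By Step~\ref{Contained}, $N$ is contained in $G_0=\bigcap_{a\in A}aGa^{-1}$, so $N\subseteq\HP(G_0)$. But $\HP(G_0)$ is normal in~$A$, hence in~$G$, so $N=\HP(G_0)$ is normal in~$A$. For $G'$ as in Step~\ref{Contained}, this gives $N\subseteq\HP(G')$. By symmetry, $\HP(G)=\HP(G')$.
\end{proof}

\section{Solvable groups}\label{SolvSect}

\begin{lem}\label{Kernel}
Assume
\begin{itemize}
\item $G$ and $G'$ are sharply transitive and have unique roots,
\item they induce the same permutation group on $X/N$, where $N=\HP(G)=\HP(G')$, and
\item $U_0$ is the group of elements of~$U$ that preserve every $N$-orbit.
\end{itemize}
Then $G'\subseteq GU_0$ and $NU_0\trianglelefteq A$. The conjugation action of $U_0$ on~$N$ is faithful, and has finite orbits.
\end{lem}

\begin{proof}
The kernel of the action of~$A$ on $X/N$ is $NU_0$, which gives the first two assertions. The orbits on~$N$ are finite because $unu^{-1}o\in Uno$. Suppose $u\in U_0$ centralizes~$N$. For any vertex~$v$, we have $uv=nv$ with $n\in N$, so $u^kv=n^kv$ for all~$k$. Since $Uv$ is finite, $n=e$. Thus $u=e$.
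\end{proof}

\begin{lem}\label{Neat}
Let $\Lambda\le\CC^\times$ be torsion-free, and let $H$ be a finitely generated, solvable subgroup of $\GL(n,\QQ)$ with all eigenvalues in~$\Lambda$. Let $N=\HP(H)$.
\begin{enumerate}
\item If $x$ and $y$ are any complex matrices with eigenvalues in~$\Lambda$, and $x^k=y^k$ with $k\ge1$, then $x=y$. In particular, $H$ has unique roots.
\item $H/N$ is torsion-free abelian, and $N$ is nilpotent of finite Hirsch rank and contains its centralizer.
\item The eigenvalues of~$H$ on the rational Lie algebra $\mathfrak n$ of~$N$ lie in~$\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Use the Jordan decomposition. A unipotent matrix has a unique unipotent $k$th root, and $\lambda\mapsto\lambda^k$ is injective on~$\Lambda$.

(2) For $h\in H$, the Zariski closure of $\gen h$ is connected, because the character group of its diagonalizable part embeds in~$\Lambda$. So the Zariski closure of~$H$ is connected, and $H$ is triangularizable over~$\CC$ by the Lie--Kolchin Theorem. Hence the unipotent elements of~$H$ form a nilpotent normal subgroup $H_u\supseteq[H,H]$. It has finite Hirsch rank, since its Lie algebra is the $\QQ$-span of $\log H_u$ in the space of rational matrices. So $N$ has finite Hirsch rank, and this rank bounds the nilpotence class of its finitely generated subgroups. The quotient $H/N$ is abelian, and is torsion-free by Lemma~\ref{Roots}(4). The centralizer of~$N$ is a normal subgroup of class at most~$2$, so it lies in~$N$.

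(3) The eigenvalues of $h\in H$ on the span of $\log H_u$ are ratios of eigenvalues of~$h$. The action on the quotient of $\mathfrak n$ by this span is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Rational}]
Realize $G_1$ and $G_2$ as sharply transitive subgroups $G$ and $G'$ of~$A$. By Lemma~\ref{Neat} and Theorem~\ref{Main}, they have the same radical~$N$, with torsion-free abelian quotients. Theorem~\ref{MMV}, applied to $X/N$, shows that the hypotheses of Lemma~\ref{Kernel} hold. The group $U_0$ acts faithfully on the finite-dimensional space~$\mathfrak n$, with finite orbits on a spanning set, so it is finite.

Let $g'\in G'$, and write $g'=gu$ with $g\in G$ and $u\in U_0$. The elements $g^{-j}(g')^j$ lie in $NU_0$, so two of them are congruent modulo~$N$. Hence $(g')^k\in g^kN$ for some $k\ge1$. So $g$ and~$g'$ act on $\mathfrak n/[\mathfrak n,\mathfrak n]$ by matrices with the same $k$th power. These matrices are equal, by Lemma~\ref{Neat}(1,3). Thus $u$ is trivial on $\mathfrak n/[\mathfrak n,\mathfrak n]$, so it is unipotent on~$\mathfrak n$. Since it has finite order, $u=e$. Therefore $G'=G$.
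\end{proof}

\begin{proof}[Proof of Theorem~\ref{FreeSolv}]
A free solvable group~$Q$ is residually torsion-free nilpotent \cite{Gruenberg}. So it is bi-orderable, it has unique roots, and $\QQ[Q]$ is a domain. Also, the powers of the augmentation ideal of $\QQ[Q]$ have trivial intersection \cite{Jennings}.

Let $G$ and $G'$ be sharply transitive and free solvable, with common radical~$N$. We prove $G=G'$ by induction on the derived length of~$G$. If either group is abelian, then $N$ is transitive, and we are done. Otherwise, the last nontrivial term~$M$ of the derived series of~$G$ embeds in a free $\QQ[G/M]$-module \cite{Magnus}. No element of $G\smallsetminus M$ can then generate a nilpotent group together with a nontrivial element of~$M$, so $N=M$. The same is true in~$G'$. By induction, Lemma~\ref{Kernel} applies, and it suffices to show that $U_0$ acts trivially on $V=N\otimes\QQ$.

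Averaging over the finite $U_0$-orbits gives $V=V^{U_0}\oplus W$, where $W$ is spanned by the vectors $u\cdot x-x$. Both summands are $A$-invariant, because $NU_0$ is normal and $N$ acts trivially. Let $\pi\colon V\to W$ be the projection. For $u\in U_0$ and a vertex~$v$, write $uv=n(u,v)\,v$ with $n(u,v)\in N$, and let
\[ f(v)=-\int_{U_0}\pi\bigl(n(u,v)\bigr)\,du\in W, \]
which is a finite average. For $x\in N$, we have $n(u,xv)=u\cdot x-x+n(u,v)$, and we also have $n(uu',v)=u\cdot n(u',v)+n(u,v)$. Averaging the first identity over~$u$ and the second over~$u'$ yields
\[ f(xv)=\pi(x)+f(v),\qquad f(uv)=u\cdot f(v). \]
So $f(bv)-b\cdot f(v)$ is independent of~$v$, for each $b\in NU_0$.

Fix $g\in G$, and let $d(v)=f(gv)-g\cdot f(v)$. This is constant on $N$-orbits. So, for $u\in U_0$ and $b=gug^{-1}$, we have
\[ d(v)=d(uv)=b\cdot d(v)+\bigl(f(bgv)-b\cdot f(gv)\bigr). \]
Hence $d(v)-d(o)$ is fixed by $gU_0g^{-1}$. It lies in~$W$, so it is zero. Since $f(o)=0$, this shows that $g\mapsto f(go)$ is a crossed homomorphism $G\to W$. Its restriction to~$N$ is~$\pi$.

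Let $I$ be the augmentation ideal of $\QQ[G/N]$. Modulo $IW$, the crossed homomorphism is a homomorphism to an abelian group, so it vanishes on $N\subseteq[G,G]$. Therefore $W=IW$, and $W\subseteq\bigcap_kI^kV=\{0\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Discrete}]
For the first assertion, we may pass to the given finite-index subgroup. So $G$ is torsion-free, acts freely on~$X$ with finitely many orbits, and has a nilpotent normal subgroup~$N$ of finite Hirsch rank whose centralizer is $Z=Z(N)$. With $\sim$ as in Definition~\ref{Parallel}, let
\[ C=\{\,a\in A\mid\text{for each $m\in N$, there exists $n\ge1$ with $am^na^{-1}\sim m^n$}\,\}. \]
This subgroup is normalized by~$G$. Some finitely generated $H\le N$ contains a positive power of every element of~$N$, and $H$ normalizes a compact, open subgroup by Proposition~\ref{Tame}. That subgroup lies in~$C$, so $C$ is open. Since $N$ has unique roots, $C\cap G=Z$.

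Apply Definition~\ref{Cocycle} to~$C$ and the inclusion $f\colon Z\to Z\otimes\RR$. Then $\tau(a)=\int_{Z\backslash C}\beta_f(a)$ is a homomorphism on~$C$, with open kernel. For $z\in Z$ and $b\in C$, the distance from $bz^jo$ to~$z^jo$ is bounded as $j$ varies. Since $Z$ has finitely many orbits on~$Co$, this implies $\beta_f(z^j)(Zb)/j\to z$. The convergence is dominated by $\sup|\beta_f(z)|$, so $\tau(z)=z$.

Thus the open group $\ker\tau$ meets~$G$ trivially, so it is compact. It is the largest compact subgroup of~$C$, so it is normalized by~$G$. Its normalizer is therefore open and cocompact, and has finite index in~$A$. The intersection of the conjugates of $\ker\tau$ is the desired compact, open, normal subgroup.

If $A$ has a torsion-free, sharply transitive subgroup, then this normal subgroup is trivial by Lemma~\ref{Elliptic}(2), so $U$ is finite.
\end{proof}

\section{Groups that may have torsion}\label{TorsionSect}

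To handle infinite torsion subgroups, we let~$A$ act on a Hilbert space, following the method of Shalom \cite{Shalom}. Suppose $\beta$ is a cocycle for a unitary representation of a group~$\Gamma$, so $\beta(gh)=\beta(g)+g\beta(h)$. By the mean ergodic theorem, the \emph{drift} $\lim\beta(t^n)/n$ of any $t\in\Gamma$ exists, and is the projection of $\beta(t)$ to the space of $t$-invariant vectors.

\begin{lem}\label{Drift}
If a countable group $\Gamma$ has a virtually solvable, torsion, normal subgroup with nilpotent quotient, then the drift~$\delta$ of any $t\in\Gamma$ is $\Gamma$-invariant.
\end{lem}

\begin{proof}
By projecting, it suffices to show that $\delta=0$ when there are no nonzero $\Gamma$-invariant vectors. The group $\Gamma$ has a finite series of normal subgroups in which each factor is finite, abelian torsion, or central. We induct on its length. Let $M$ be the first nontrivial term. We may treat the space of $M$-invariant vectors and its orthogonal complement separately.

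On the first space, $\beta|_M$ is a $\Gamma$-equivariant homomorphism. It is zero, because $M$ is torsion or central. So we may pass to $\Gamma/M$.

Now suppose $M$ has no nonzero invariant vectors. If $M$ is finite, then it has a unique fixed point for the affine action defined by~$\beta$. This point is fixed by~$\Gamma$, so $\delta=0$.

Suppose $M$ is abelian. The closed span of $M\delta$ is invariant under $\gen{M,t}$, and we project the cocycle of this group to it. By the spectral theorem, we may identify this span with $L^2(\nu)$, for a finite measure~$\nu$ on the dual of~$M$ with no atom at the trivial character. Here $\delta$ is the constant function~$1$, each $s\in M$ acts by multiplication by $\chi(s)$, and $t$ acts by a measure-preserving transformation.

Since $(s-1)\beta(s')=(s'-1)\beta(s)$ for $s,s'\in M$, there is a measurable function~$\xi$ with $\beta(s)=(s-1)\xi$ for all $s\in M$. Expanding $\beta(tst^{-1})$ gives $(tst^{-1}-1)\bigl(\beta(t)-t\xi+\xi\bigr)=0$ for all~$s$, so $\beta(t)=t\xi-\xi$. Then $\beta(t^n)/n=(t^n\xi-\xi)/n$ tends to~$0$ in measure. So $\delta=0$.
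\end{proof}

\begin{prop}\label{TorsionProp}
Let $G$ be sharply transitive, let $T\trianglelefteq G$ with $G/T$ torsion-free, and assume \textup{(a)} or~\textup{(b)} of Theorem~\ref{Torsion}. Then $T$ lies in a locally elliptic, normal subgroup of~$A$.
\end{prop}

\begin{proof}[Proof in case \textup{(a)}]
The set $\Sigma=\bigcup_{u\in U}uTu^{-1}$ is compact and invariant under conjugation. Each of its elements has finite order, and so normalizes an open subgroup of~$U$. By Lemma~\ref{Dietzmann}, with $n=|T|$ and $z_i=e$, the orbit $\gen\Sigma o$ is finite.
\end{proof}

We turn to case~(b). Call an open subgroup $B$ of~$A$ \emph{small} if $B\cap G\subseteq T$. Since $T$ is locally finite and $G/T$ is torsion-free, this holds if and only if every compactly generated, open subgroup of~$B$ is compact. So small subgroups are locally elliptic, and their conjugates are small. Let $h(B)$ be the Hirsch rank of the image of $B\cap G$ in $G/T$. We will prove the following by induction on~$h(B)$:
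\begin{equation}\label{Claim}
\text{every compactly generated, open $B\le A$ has a small normal subgroup.}
\end{equation}
By the first step below, the case $B=A$ gives the proposition.
\setcounter{Step}{0}

\begin{Step}\label{Radical}
If \eqref{Claim} holds for~$B$, then $B$ has a largest small normal subgroup $R(B)$. It contains $B\cap T$, and the finite subgroups of $B/R(B)$ have order bounded in terms of~$h(B)$.
\end{Step}

\begin{proof}
Let $D$ be small and normal in~$B$, and let $R/D$ be the largest locally finite, normal subgroup of the discrete group $B/D$. Then $R$ is small, and contains every small normal subgroup of~$B$.

The quotient $\overline B=B/R$ has no nontrivial, locally finite, normal subgroup. The image of $B\cap G$ has finite index in~$\overline B$; let $J$ be its normal core. The largest locally finite, normal subgroup of~$J$ is normal in~$\overline B$, hence trivial. So the image of $B\cap T$ meets~$J$ trivially. This image is therefore finite and has finitely many conjugates. Its normal closure is finite by Dietzmann's Lemma \cite[14.5.7]{Robinson}, so it is trivial. Thus $B\cap T\subseteq R$, and $J$ is torsion-free nilpotent of Hirsch rank~$h(B)$.

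The centralizer of~$J$ is finitely generated and centre-by-finite. So its torsion elements form a finite normal subgroup of~$\overline B$, which must be trivial. Hence each finite subgroup of~$\overline B$ acts faithfully on the Lie algebra of~$J$, and embeds in $\GL(h(B),\QQ)$. Minkowski's theorem bounds its order.
\end{proof}

If $h(B)=0$, then $B$ is small. So assume $h(B)>0$, and let $\Gamma=B\cap G$. The image $\overline\Gamma$ of $\Gamma$ in $G/T$ is an infinite, finitely generated, nilpotent group. Fix $t\in\Gamma$ on which some homomorphism $\Gamma\to\RR$ is nonzero. Apply Lemma~\ref{Tidy} to~$t$, with $E\supseteq\{o,to\}$ so large that $K\le B$. For a homomorphism $f\colon\Gamma\to\RR$, let $\delta_f\in L^2(\Gamma\backslash B)$ be the drift of~$t$ for the cocycle $\beta_f$ of Definition~\ref{Cocycle}.

\begin{Step}\label{Nonzero}
We have $\delta_f\ne0$ for some~$f$.
\end{Step}

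\begin{proof}
Let $O=\gen{K,t}$, and let $\Pi$ be the semigroup $\bigcup_{n\ge1}Kt^nK$. If $a\in Kt^nK$, then $\dist(o,a^jo)=\dist(o,t^{nj}o)\to\infty$. So $\Pi$ has no element of finite order, and the image of $\Pi\cap\Gamma$ in $\overline\Gamma$ is a nonempty semigroup that does not contain~$e$. Adjoining~$e$ gives a monoid that is not a group.

A submonoid of a finitely generated nilpotent group is a subgroup if its image in the abelianization is a finite-index subgroup \cite[Thm.~2]{Shafrir}. So the image of our monoid in the abelianization of~$\overline\Gamma$ is not a finite-index subgroup, and must lie in a half-space. That is, some nonzero homomorphism $f\colon\Gamma\to\RR$ is nonnegative on $\Pi\cap\Gamma$. We may assume $\delta_f=0$.

Let $x_0$ be the base point of $\Gamma\backslash B$. For $y$ in the open set $Y=x_0O$, let
\[ p(y)=\inf\{\,\beta_f(a)(x_0)\mid a\in\Pi,\ x_0a=y\,\}. \]
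By Lemma~\ref{Tidy}(3), such an element~$a$ exists, and there is also $a'\in\Pi$ with $ya'=x_0$. Since $\beta_f(a)(x_0)+\beta_f(a')(y)=f(aa')\ge0$, the infimum is finite. The function $p$ is $K$-invariant, and
\[ \beta_f(t)(y)+p(y)-p(yt)\ge0\qquad\text{for all $y\in Y$.} \]
The left-hand side is continuous, and its integral over~$Y$ is $\int_Y\delta_f=0$, so it vanishes. Hence $\beta_f(a)(y)=p(ya)-p(y)$ for all $a\in O$ and $y\in Y$. Taking $y=x_0$ shows that $f$ vanishes on $O\cap\Gamma$. Therefore $h(O)<h(B)$.

By induction, $O$ has a small normal subgroup~$D$. Choose a homomorphism $f'\colon\Gamma\to\RR$ with $f'(t)\ne0$. The corresponding function~$F$ in Definition~\ref{Cocycle} is bounded on~$Do$, because the torsion group $D\cap\Gamma$ has finitely many orbits there. For $d\in D$ we have $dt^no\in t^nDo$, so $\beta_{f'}(t^n)/n\to f'(t)$ uniformly on the open set $x_0D$. Thus $\delta_{f'}\ne0$.
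\end{proof}

\begin{Step}\label{Smaller}
$B$ has an open, normal subgroup $B_1$ with $h(B_1)<h(B)$.
\end{Step}

\begin{proof}
Let $\beta=\beta_f$ and $\delta=\delta_f\ne0$ be as in Step~\ref{Nonzero}. Let $P$ be the orthogonal projection onto the $K$-invariant vectors. Since $K$ fixes $o$ and~$to$, we have $P\beta(t)=\beta(t)$. For $n\ge1$, Lemma~\ref{Tidy}(1) shows that both $(PtP)^n$ and $Pt^nP$ are averages over the unique $K$-bi-invariant probability measure on $Kt^nK$, so they are equal. Hence
\[ P\delta=\lim_{n\to\infty}\frac1n\sum_{j=0}^{n-1}(PtP)^j\beta(t) \]
is fixed by $PtP$, and therefore by the isometry~$t$. Then
\[ \|\delta\|^2=\langle\delta,\beta(t)\rangle=\langle P\delta,\beta(t)\rangle=\langle P\delta,\delta\rangle=\|P\delta\|^2, \]
so $\delta$ is $K$-invariant.

The stabilizer $B_0$ of~$\delta$ in~$B$ is thus open. It contains~$\Gamma$ by Lemma~\ref{Drift}, so it has finite index. The map $\tau(a)=\langle\beta(a),\delta\rangle$ is a homomorphism $B_0\to\RR$ with open kernel, and $\tau(t)=\|\delta\|^2\ne0$. Let $B_1$ be the intersection of the finitely many $B$-conjugates of $\ker\tau$.
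\end{proof}

\begin{Step}
Completion of the proof of Proposition~\ref{TorsionProp}.
\end{Step}

\begin{proof}
Write $B_1$ as an increasing union of compactly generated, open subgroups~$C_j$, and let $V\le C_1$ be compact and open. By induction, Step~\ref{Radical} applies to each~$C_j$. Since $R(C_{j+1})\cap C_j\subseteq R(C_j)$, the groups $V\cap R(C_j)$ decrease. They have bounded index in~$V$, so they stabilize.

Hence the elements that lie in $R(C_j)$ for all large~$j$ form an open subgroup~$R$. It is small and normal in~$B_1$, and it contains every small normal subgroup of~$B_1$. So it is normal in~$B$. This proves~\eqref{Claim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Torsion}]
Realize $G_1$ and $G_2$ as sharply transitive subgroups of~$A$. By Proposition~\ref{TorsionProp}, $T_1$ lies in a locally elliptic, normal subgroup~$C$ of~$A$. Given $s\in T_1$ and a vertex~$v$, choose $g\in G_2$ with $gv=sv\in Cv$. By Lemma~\ref{Elliptic}(1), $g$ has finite order, so $g\in T_2$. Thus $T_1v\subseteq T_2v$, and equality holds by symmetry. The last assertion follows by applying Theorem~\ref{MMV} to the quotient graph.
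\end{proof}

\end{document}
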